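\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\hb}{[\![\hbar]\!]}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Gl}{\operatorname{GL}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
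\newcommand{\act}{\triangleright}
\newcommand{\br}[1]{\{#1\}}

\begin{document}

\title{Quantization of quasi-Poisson brackets and multiplicative moment maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every quasi-Poisson bracket on a smooth affine variety, for a connected reductive group, has a deformation quantization in Drinfeld's category, and that a group-valued moment map can be quantized at the same time. The action need not be free, and the variety need not be obtained by fusion. In particular, all representation spaces of all formally smooth quasi-Hamiltonian algebras can be quantized. The main step is a general result: a Poisson action of a Lie bialgebra $\fa$ on a smooth affine variety $X$ can be quantized to an action of $U_\hbar(\fa)$ as soon as $H^2(\fa,\OO(X))=0$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kk$ is an algebraically closed field of characteristic $0$, and $X$ is a smooth affine variety with coordinate ring $\OO$ and multiplication $m$. Let $G$ be a connected reductive group acting on $X$. We choose a non-degenerate invariant symmetric form on its Lie algebra $\g$, with dual bases $(e_c),(e^c)$, and we put $t=\sum_c e_c\otimes e^c$. Following \cite{AKM}, a \emph{quasi-Poisson bracket} is a $G$-invariant antisymmetric biderivation of $\OO$ such that
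\begin{equation}\label{qP}
 \br{\br{a,b},c}+\br{\br{b,c},a}+\br{\br{c,a},b}=\tfrac14\, m\big([t_{12},t_{23}](a\otimes b\otimes c)\big)\,.
\end{equation}
A \emph{moment map} is a morphism $\mu:X\to G$ such that, in each finite-dimensional representation $V$, the matrix $\mu_V\in\End V\otimes\OO$ satisfies
\begin{equation}\label{mom}
 \xi(\mu_V)=[\mu_V,\xi]\,,\qquad \br{\mu_V,a}=\tfrac12\sum_c(\mu_Ve^c+e^c\mu_V)\,e_c(a)\qquad(\xi\in\g,\ a\in\OO).
\end{equation}
The double quasi-Poisson brackets and multiplicative moment maps of Van den Bergh \cite{VdB} are designed to induce these structures on representation spaces. Fairon \cite{F} showed that fusion applies to all such double brackets, and gave families of examples beyond those coming from quivers and surfaces.

The right-hand side of \eqref{qP} is the first trace of a Drinfeld associator. Fix a Lie associator over $\kk$, and let $\Psi=1+\frac{\hbar^2}{24}[t_{12},t_{23}]+\dots$ be its value on $(\hbar t_{12},\hbar t_{23})$. A \emph{quantization} of the bracket is a $G$-invariant product $\ast$ on $\OO\hb$, given by bidifferential operators and with unit $1$, such that
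\begin{equation}\label{quant}
 \ast\circ(\ast\otimes\id)=\ast\circ(\id\otimes\ast)\circ\Psi\,,\qquad a\ast b\equiv ab \bmod \hbar\,,\qquad a\ast b-b\ast a\equiv\hbar\br{a,b}\bmod\hbar^2\,.
\end{equation}
Thus $(\OO\hb,\ast)$ is an associative algebra in Drinfeld's braided category. The existence problem for such products was posed by Enriquez and Etingof \cite{EE1}. We solve it for reductive groups, together with its Hamiltonian version.

\begin{thm}\label{ThmI1}
\emph{(cf. Theorems \ref{ThmBr} and \ref{ThmMom})} Every quasi-Poisson bracket on $X$ has a quantization. If $\mu$ is a moment map, the quantization can be chosen so that $\mu$ lifts to a quantum moment map.
\end{thm}

Theorem \ref{ThmI1} is deduced from a result on Poisson actions. Their quantization is a question which, for homogeneous spaces, goes back to Drinfeld \cite{Dr}.

\begin{thm}\label{ThmI2}
\emph{(cf. Theorem \ref{ThmAct})} Let a finite-dimensional Lie bialgebra $\fa$ have a Poisson action on $X$, and assume that $H^2(\fa,\OO)=0$. Then $X$ has a star product which is a module algebra over the Etingof--Kazhdan quantization $U_\hbar(\fa)$, for an action deforming the given one.
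\end{thm}

The hypothesis holds for all algebraic actions of semisimple groups, whatever the cobracket. The proof also works for smooth actions of compact semisimple groups, see Corollary \ref{CorSmooth}.

Let us describe what was known. When $G$ is a torus, the first part of Theorem \ref{ThmI1} is the equivariant form \cite{Do} of Kontsevich's theorem \cite{K}. Semisimple orbits were studied in \cite{DGS}, and Halbout \cite{Ha} treated free actions. The other constructions that we know of assemble explicit quantizations of elementary pieces by fusion. This covers surfaces \cite{AGS,LBS,BBJ} and quivers \cite{J}. Pridham \cite{P} has quantized Poisson and coisotropic structures on derived stacks, and quasi-Poisson brackets are $1$-shifted coisotropic structures \cite{S1}. The deformations in \cite{P} are curved and defined up to coherent homotopy, whereas we need an actual product on $\OO\hb$, an actual action and a moment map. For double Poisson brackets on free algebras, a quantization was found by Safonkin \cite{Sa}.

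We use Tamarkin's idea \cite{T} of dequantizing the bar construction of the Hochschild complex into a Lie bialgebra. We compare this Lie bialgebra with polyvector fields by the argument of Dolgushev, Tamarkin and Tsygan \cite{DTT}, which we reprove in the form that we need. We then encode the Poisson bracket, the action and the abelian part of the moment map in a single Maurer--Cartan equation, and move its solution across the comparison. The hypothesis on $H^2$ turns the result into a strict morphism of Lie bialgebras, to which the quantization functor can be applied. The rest of the moment map needs a different argument: we show that the obstructions to lifting it vanish because of an identity satisfied by the $R$-matrix (Lemma \ref{LemWh}).

Section \ref{Main} contains the statements and proofs of the main theorems. In Section \ref{Appli} we apply them to representation spaces, to quasi-Hamiltonian reduction and to compact groups. Two computations are postponed to the appendices.

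\section{Quantization of quasi-Hamiltonian varieties}\label{Main}

Tensor products over $\kk\hb$ are completed, and the Koszul sign rule is understood. A \emph{biderivation} of a bialgebra or of a Lie bialgebra is a derivation which is also a coderivation.

\subsection{Preliminary results}

\subsubsection{Polydifferential operators}
Let $D^n$ be the space of polydifferential operators $\OO^{\otimes n}\to\OO$ which vanish when one argument is $1$, with $D^0=\OO$. Write $P\{Q_1,\dots,Q_r\}$ for the signed sum of the order-preserving insertions of the $Q_i$ in $P$. Let $B=\bigoplus_{n\ge0}D[1]^{\otimes n}$ be the tensor coalgebra, and let $p:B\to D[1]$ be the projection. By \cite{GJ}, $B$ is a bialgebra for the product determined by
\[
 p\big([P]\cdot[Q_1|\dots|Q_r]\big)=P\{Q_1,\dots,Q_r\}\,,\qquad p(w\cdot w')=0\ \text{ if $w$ has length at least }2.
\]
The commutator with $m$, computed in the same bialgebra built on all polydifferential operators, is a differential $d$ on $B$. The components of $p\circ d$ are the Hochschild differential and the cup product $m\{P,Q\}$.

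By the Hochschild--Kostant--Rosenberg theorem, $H(D)$ is the algebra $T=\bigwedge_\OO\Der\OO$ of polyvector fields. We give $T$ the product and bracket induced from $D$. The bivector of a bracket $\br{-,-}$ is the class of $\frac12\br{-,-}$.

\begin{lem}\label{LemDict}
Let $x\in\hbar D^2\hb$ satisfy $dx+\frac12[x,x]=0$, so that $\star=m+x$ is associative. Let $H$ be a bialgebra over $\kk\hb$, and let $\beta:H\to B\hb$ be a morphism of bialgebras of degree $0$ with $(d+[x,-])\circ\beta=0$. Then $h\act a=\varepsilon(h)a+p\beta(h)(a)$ makes $(\OO\hb,\star)$ an $H$-module algebra.
\end{lem}
\begin{proof}
The operators $p\beta(h)$ have one argument. Hence, applying $p$ to $\beta(hh')=\beta(h)\beta(h')$ gives $(hh')\act a=h\act(h'\act a)$. Applying $p$ to $[m+x,\beta(h)]=0$ gives $h\act(a\star b)=\sum(h_{(1)}\act a)\star(h_{(2)}\act b)$.
\end{proof}

\subsubsection{The Etingof--Kazhdan functor}
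A Lie coalgebra is \emph{conilpotent} if each element is killed by all sufficiently long iterated cobrackets. An element is \emph{primitive} if its cobracket is zero. We use the following results, for the associator fixed in the introduction.

\begin{thm}\label{ThmEK}
To a conilpotent dg Lie bialgebra $L$, free over $\kk$ or over $\kk[\hbar]/\hbar^N$, one can associate a dg bialgebra $Q(L)$ with underlying complex $U(L)\cong S(L)$ and the following properties.
\begin{enumerate}
\item[(i)] \emph{(\cite{EK1,EK2})} The product and coproduct are universal series. Each term applies iterated cobrackets to the arguments, and then brackets. The terms without cobracket are those of $U(L)$, and for $w\in L$
\[
 \Delta w=w\otimes1+1\otimes w+\tfrac12\delta w+\text{terms with at least two cobrackets}.
\]
In particular, morphisms and biderivations extend from $L$ to $Q(L)$. For a Lie bialgebra $(\fa,\delta)$, the limit over $N$ of $Q(\fa[\hbar]/\hbar^N,\hbar\delta)$ is $U_\hbar(\fa)$.
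\item[(ii)] \emph{(\cite{EK2,EE2,T,Hi})} Over $\kk$, the functor $Q$ is an equivalence onto conilpotent dg bialgebras, and its inverse is also given by universal formulas. Thus $B=Q(\LL(D))$ for a dg Lie bialgebra $\LL(D)\subset B$, which is stable under the biderivations of $B$. As a Lie coalgebra, $\LL(D)$ is cofree, with primitive part $D[1]$.
\item[(iii)] \emph{(\cite[\S\S6,10]{EK1})} Suppose that $\delta\xi=[\xi\otimes1+1\otimes\xi,\tilde r]$, where $\tilde r$ solves the classical Yang--Baxter equation and $\tilde r+\tilde r_{21}$ is invariant. Let $\Psi$ be the associator evaluated on this invariant tensor. There is a counital $J=1+\frac\hbar2\tilde r+\dots\in U(\fa)^{\otimes2}\hb$ with $\Psi J_{12,3}J_{12}=J_{1,23}J_{23}$, and an isomorphism $U_\hbar(\fa)\cong(U(\fa)\hb,J^{-1}\Delta J)$ which is the identity modulo $\hbar$.
\end{enumerate}
\end{thm}

In \cite{T,Hi} the equivalence is applied to the dual of $B$. This makes no difference, since $Q$ is compatible with duality \cite{EG}.

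\subsubsection{Gerstenhaber algebras}\label{ssGer}
The cofree conilpotent Lie coalgebra on $V[1]$ is the quotient of $\bigoplus_{n\geq1}V[1]^{\otimes n}$ by the shuffles, so it is spanned by words. We write $p$ for its projection to $V[1]$. A morphism into it is determined by its composite with $p$, and so is a coderivation along a morphism. A morphism of Lie coalgebras between conilpotent Lie bialgebras, with cofree target, preserves brackets as soon as it does so after applying $p$. We identify $\LL(D)$ with the cofree Lie coalgebra on $D[1]$ by means of the restriction of $p:B\to D[1]$.

We recall some standard constructions, see \cite{Hi,DTT}. If $V$ is a non-unital dg Gerstenhaber algebra, the cofree Lie coalgebra $\LL(V)$ on $V[1]$ is a dg Lie bialgebra. Its differential is the Harrison differential, and its bracket is determined by $p[w,w']=[pw,pw']$. The functor $\LL$ has a left adjoint $\SSS(L)=S^{\geq1}(L[-1])$, where the bracket extends that of $L$ and the differential extends $d+\delta$. If $L$ is cofree with primitive part $V[1]$, then $V\to\SSS(L)$ is a quasi-isomorphism, and it is multiplicative on cohomology.

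\subsubsection{Quantum moment maps}\label{ssQM}
Write $\g=\fs\oplus\fz$, with $\fs$ semisimple and $\fz$ the centre, and let $t_\fs$ be the $\fs$-component of $t$. Choose an antisymmetric $r\in\fs\otimes\fs$ such that $\tilde r=r+\frac12t_\fs$ solves the classical Yang--Baxter equation; on each simple factor, a multiple of the standard $r$-matrix will do. Since $\fz$ is central, $\Psi$ depends only on $t_\fs$. With $J$ as in Theorem \ref{ThmEK}(iii), put
\[
 H=(U(\g)\hb,J^{-1}\Delta J)\,,\qquad \RR=J_{21}^{-1}e^{\hbar t/2}J=1+\hbar(r+\tfrac12t)+\dots
\]
Then $(H,\RR)$ is a quasi-triangular Hopf algebra. The formula $\star=\ast\circ J$ is a bijection between $G$-invariant products $\ast$ satisfying the first identity in \eqref{quant} and associative products $\star$ making $\OO\hb$ an $H$-module algebra. The commutator of $\star$ is then $\hbar\br{-,-}_\Pi$ modulo $\hbar^2$, where
\begin{equation}\label{Pi}
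 \br{a,b}_\Pi=\br{a,b}+m\big(r(a\otimes b)\big)\,.
\end{equation}

Write $\OO_\hbar=(\OO\hb,\star)$, $\RR^+=\RR_{21}$ and $\RR^-=\RR^{-1}$. For a representation $V$ of $G$, let $\varphi^\pm_V(a)\in\End V\otimes\OO_\hbar$ be obtained by letting the first leg of $\RR^\pm$ act on $V$ and the second leg on $a$. The maps $\varphi_V^\pm$ are algebra homomorphisms. Call $K\in\End V\otimes\OO_\hbar$ \emph{equivariant} if it defines a morphism of $H$-modules $V\to V\otimes\OO_\hbar$. A \emph{quantum moment map} lifting $\mu$ is a family of equivariant elements $K_V\equiv\mu_V\bmod\hbar$, natural in $V$, such that
\begin{align}
 K_V\,\varphi_V^-(a)&=\varphi_V^+(a)\,K_V\qquad(a\in\OO_\hbar)\,,\label{M1}\\
 K_{V\otimes W}&=\RR_{12}^{-1}K_1\RR_{12}K_2\,.\label{M2}
\end{align}
Here the indices $1,2$ refer to $V,W$. Relation \eqref{M2} says that the entries of the $K_V$ define a homomorphism from the reflection equation algebra to $\OO_\hbar$. This is the usual notion, see \cite{BBJ,S2}. For any lift of $\mu$, expanding \eqref{M1} modulo $\hbar^2$ and using \eqref{Pi} gives the second identity in \eqref{mom}.

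\subsection{Main theorems}

Let $\br{-,-}_\Pi$ be a Poisson bracket on $X$, with bivector $\Pi$. An action $\rho:\fa\to\Der\OO$ of a Lie bialgebra is \emph{Poisson} if
\begin{equation}\label{PA}
 \xi\br{a,b}_\Pi=\br{\xi a,b}_\Pi+\br{a,\xi b}_\Pi+m\big(\delta\xi\,(a\otimes b)\big)\qquad(\xi\in\fa).
\end{equation}

\begin{thm}\label{ThmAct}
Let $\rho$ be a Poisson action of a finite-dimensional Lie bialgebra $\fa$, with $H^2(\fa,\OO)=0$.
\begin{enumerate}
\item[(i)] There is a star product $\star$ quantizing $\Pi$, and an action of $U_\hbar(\fa)$ by differential operators which reduces to $\rho$ modulo $\hbar$, such that $(\OO\hb,\star)$ is a module algebra.
\item[(ii)] Suppose also that a torus $Z$ acts on $X$, preserving $\Pi$ and commuting with $\fa$. Let $\nu_1,\dots,\nu_l\in\OO^\times$ be invariant under $Z$ and $\fa$, with $\br{\nu_i,a}_\Pi=\nu_i\,\zeta_i(a)$ for some $\zeta_i\in\operatorname{Lie}Z$. Then $\star$ and the action can be chosen $Z$-invariant, in such a way that there are elements $k_i\equiv\nu_i\bmod\hbar$, invariant under $Z$ and $U_\hbar(\fa)$, with $k_i\star a=e^{\hbar\zeta_i}(a)\star k_i$.
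\end{enumerate}
\end{thm}

\begin{thm}\label{ThmBr}
Every quasi-Poisson bracket on $X$ has a quantization in the sense of \eqref{quant}.
\end{thm}

\begin{thm}\label{ThmMom}
Let $\mu$ be a moment map for a quasi-Poisson bracket on $X$. Then the bracket has a quantization with a quantum moment map lifting $\mu$.
\end{thm}

\subsection{Preparation for the proofs}

We work in the setting of Theorem \ref{ThmAct}(ii), which contains (i) as the case $Z=1$, $l=0$.

\subsubsection{Primitive elements}

\begin{lem}\label{LemPrim}
If $x\in L$ is primitive, the commutator with $x$ in $Q(L)$ is the extension of $\ad x$ to $S(L)$.
\end{lem}
\begin{proof}
We use the construction of $Q(L)$ in \cite[\S9]{EK1} and \cite{EK2}. Let $M_-=U(L)$ and $M_+^*$ be the Verma and dual Verma modules over the double of $L$. Then $Q(L)$ is the space of intertwiners $y:M_-\to M_+^*\otimes M_-$. It is identified with $U(L)$ by $y\mapsto(1_+\otimes\id)\,y(1)$, where $1_+\in M_+$ is the $L$-invariant generator. The product of $y$ and $z$ is $(i_+^*\otimes\id)\circ(\id\otimes z)\circ y$, where $i_+^*$ is the multiplication of $M_+^*$ and the associativity constraint is understood.

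Since $\delta x=0$, right multiplication $R_x$ by $x$ is an endomorphism of the module $M_-$. Under the above identification, $z\circ R_x$ is the product $xz$ of $U(L)$, because $1_+$ is invariant, while $(\id\otimes R_x)\circ z$ is the product $zx$ of $U(L)$. In particular, if $e$ is the unit of $Q(L)$, then $x=e\circ R_x=(\id\otimes R_x)\circ e$. Inserting these two expressions in the formula for the product shows that left and right multiplication by $x$ are the same in $Q(L)$ as in $U(L)$.
\end{proof}

Put $\ell_i=\log\nu_i$, a symbol to which vector fields are applied by $v(\ell_i)=v(\nu_i)/\nu_i$. As operators in $D$ kill constants, $\iota_i=[\ell_i,-]$ is a well-defined operator of degree $-1$ on $D$. For $x\in D^2$ we have $\iota_ix=x(\ell_i,-)-x(-,\ell_i)$. Acting letter by letter, the $\iota_i$ are biderivations of $B$ which anticommute with $d$ and with each other. They restrict to $\LL(D)$. They also act on $T$ by contraction, hence on $\LL(T)$.

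Let $L_1\subset\LL(T)$ be the span of the words whose letters are functions, except for at most one which is a vector field. It is a dg Lie sub-bialgebra. Since $\OO\oplus\Der\OO\subset D$, it is also a Lie subcoalgebra of $\LL(D)$. The next result, modelled on \cite{DTT}, is proved in Appendix \ref{AppA}.

\begin{prop}\label{PrZig}
The inclusion $L_1\subset\LL(D)$ is a morphism of dg Lie bialgebras. The induced morphisms
\begin{equation}\label{zig}
 \LL(T)\longleftarrow\LL(\SSS L_1)\longrightarrow\LL(\SSS\LL(D))\longleftarrow\LL(D)
\end{equation}
are quasi-isomorphisms on primitive parts, and together they induce the identification $T=H(D)$.
\end{prop}

The torus $Z$ and the $\iota_i$ act on the four terms of \eqref{zig}, compatibly with the arrows. The primitive part of each term contains $\Der\OO$ as a Lie subalgebra of cocycles, on which the arrows are the identity. The element $\zeta_i$ is killed by the $\iota_j$, and $\ad\zeta_i$ is the derivative of the action of $Z$. For $\LL(D)$ the last assertion follows from Lemma \ref{LemPrim}, see \eqref{adv}.

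\subsubsection{The Maurer--Cartan equation}\label{ssMC}
Let $\Lambda=\bigwedge\fa^*[\![u_1,\dots,u_l,\hbar]\!]$, with the $u_i$ of degree $2$. It is a dg Gerstenhaber algebra. The differential is that of Chevalley--Eilenberg, and the bracket is $\hbar$ times the extension of the bracket of $\fa^*$, the $u_i$ being Casimirs.

Let $L$ be one of the terms of \eqref{zig}, with primitive part $V[1]$. The completed tensor product $\Lambda\otimes L$ is a dg Lie algebra. For $\tau,\tau'$ in it, let $\langle\tau,\tau'\rangle\in\Lambda\otimes L\otimes L$ be obtained by taking the bracket in $\Lambda$. We call $\tau$ of degree $1$ \emph{comultiplicative} if $\delta\tau=\langle\tau,\tau\rangle$, that is, if $\tau$ is a morphism of Lie coalgebras from the dual of $\Lambda[1]$ to $L$. For $\tau\in\fa^*\otimes L\hb$, this means a morphism of Lie coalgebras $(\fa,\hbar\delta)\to L\hb$.

Since $L$ is cofree and the bracket of $\Lambda$ is divisible by $\hbar$, each $y\in\Lambda\otimes V[1]$ of degree $1$ has a unique comultiplicative lift $\tau_y$ with $p\tau_y=y$. Moreover $\tau_y\equiv y\bmod\hbar$. We only consider
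\begin{equation}\label{adm}
 y\in\rho+\hbar\,\Lambda\otimes V^Z[1]\,,
\end{equation}
where $\rho$ is viewed in $\fa^*\otimes\Der\OO$. With $d$ the total differential, put
\begin{equation}\label{MC}
 \FF(\tau)=d\tau+\sum_iu_i\iota_i\tau+\tfrac12[\tau,\tau]-\hbar\sum_iu_i\zeta_i\,,\qquad F(y)=p\,\FF(\tau_y)\,.
\end{equation}
For $\tau=\tau_y$ we have the two identities
\begin{equation}\label{Bianchi}
 \delta\FF(\tau)=\langle\FF(\tau),\tau\rangle+\langle\tau,\FF(\tau)\rangle\,,\qquad\Big(d+\sum_iu_i\iota_i+\ad\tau\Big)\FF(\tau)=0\,.
\end{equation}
The first holds because $d$ and the $\iota_i$ are coderivations and $\zeta_i$ is primitive; for the quadratic term, one uses the cocycle identity in $L$ and the Leibniz rule in $\Lambda$. The second is the Bianchi identity, where we use that $\ad\zeta_i$ kills words in $V^Z$.

By the first identity, $\FF(\tau_y)$ and $F(y)$ have the same leading term in $\hbar$. In particular, they vanish together. We then call $y$ a \emph{solution}. Note that $F(y)\equiv0\bmod\hbar$ always holds, as $\rho$ is a morphism of Lie algebras.

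Consider the complex
\[
 \CC(V)=\textstyle\bigwedge\fa^*\otimes V^Z[1][\![u_1,\dots,u_l]\!]\,,\qquad\partial=d+\sum_iu_i\iota_i+\ad\rho\,.
\]
It squares to zero since $\iota_i\rho=0$.

\begin{lem}\label{LemLin}
Let $N\geq1$.
\begin{enumerate}
\item[(i)] $F(y+\hbar^Nz)\equiv F(y)+\hbar^N\partial z\bmod\hbar^{N+1}$.
\item[(ii)] If $F(y)\equiv\hbar^Nc\bmod\hbar^{N+1}$, then $\partial c=0$.
\item[(iii)] If $y$ is a solution and $\eta\in\CC(V)^0$, there is a solution congruent to $y+\hbar^N\partial\eta$ modulo $\hbar^{N+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from $\tau_{y+\hbar^Nz}\equiv\tau_y+\hbar^Nz$, and part (ii) from \eqref{Bianchi}. Both remain true if we adjoin to $\Lambda$ the polynomial differential forms in a variable $s$, as Casimirs. Let $\tilde\partial$ be the resulting differential, and put $\tilde y=y+\hbar^N\tilde\partial(s\eta)$. Then $F(\tilde y)$ vanishes modulo $\hbar^{N+1}$, and it vanishes at $s=0$. The subcomplex of forms vanishing at $s=0$ is acyclic. By (i) and (ii), we can therefore correct $\tilde y$ in the orders $N+1,N+2,\dots$, by terms vanishing at $s=0$, until it is a solution. Setting $s=1$ gives (iii).
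\end{proof}

Let $\phi:L\to L'$ be one of the arrows in \eqref{zig}. Then $\phi\tau_y$ is comultiplicative, so it equals $\tau_{\phi_*y}$ for some $\phi_*y$ of the form \eqref{adm}, and $\FF(\phi\tau_y)=\phi\FF(\tau_y)$. Thus $\phi_*$ sends solutions to solutions.

The component of a solution in $\bigwedge^0\fa^*\otimes V^2$ has the form $\hbar x_1+\dots$, where $x_1$ is a cocycle. We call $[x_1]\in H^2(V)=T^2$ the \emph{symbol} of the solution. It is preserved by $\phi_*$, and by the modification in Lemma \ref{LemLin}(iii).

\begin{lem}\label{LemLift}
If $L'$ has a solution, then $L$ has a solution with the same symbol.
\end{lem}
\begin{proof}
Filtering by the degree in $\bigwedge\fa^*$ and in the $u_i$, we see that $\phi:\CC(V)\to\CC(V')$ is a quasi-isomorphism. Suppose that we have $y$ and a solution $y'$ with
\[
 F(y)\equiv\hbar^Nc\,,\qquad \phi_*y\equiv y'+\hbar^Nz'\mod\hbar^{N+1}.
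\]
For $N=1$ we can take $y=\rho$ and the given solution. By Lemma \ref{LemLin}, $\partial c=0$ and $\phi c=\partial z'$. Since the cone of $\phi$ is acyclic, we can write $c=\partial z$ and $z'=\phi z+\partial\eta$. Replace $y$ by $y-\hbar^Nz$, and $y'$ by a solution congruent to $y'+\hbar^N\partial\eta$. The same assumption now holds for $N+1$. The process converges, and it does not change the symbol of $y'$.
\end{proof}

\subsection{Quantization of Poisson actions}
We prove Theorem \ref{ThmAct}.

In $\LL(T)$, the element $y=\rho+\hbar\Pi$ is a solution. Indeed, $p\circ d$ vanishes on words of length other than $2$, and $p[-,-]$ only involves words of length $1$. So the components of $F(y)=0$ say that $[\Pi,\Pi]=0$, that \eqref{PA} holds, that $\rho$ is a morphism of Lie algebras, that $\br{\ell_i,-}_\Pi=\zeta_i$, and that $\fa$ kills $\ell_i$. Using Lemma \ref{LemLift} for the first and third arrows of \eqref{zig}, and $\phi_*$ for the second, we obtain a solution in $\LL(D)$ with symbol $\Pi$. As $D$ lives in non-negative degrees, this solution has the form
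\[
 y=x+y_1+y_2+\sum_iu_if_i\,,
\]
with $x\in\hbar D^2\hb$, $y_1\in\fa^*\otimes D^1\hb$, $y_2\in\hbar\bigwedge^2\fa^*\otimes\OO\hb$ and $f_i\in\hbar\OO\hb$, all of them $Z$-invariant. Since $1$ and the $u_i$ are Casimirs of $\Lambda$, we have
\[
 \tau_y=x+\sum_iu_if_i+\sum_{n\geq1}\tau_n\,,\qquad\tau_n\in\textstyle\bigwedge^n\fa^*\otimes\LL(D)^{1-n}\hb\,,
\]
where $\tau_n$ is made of words in $y_1$ and $y_2$. By counting degrees, each of these words contains $y_2$ exactly $n-1$ times.

We first remove $y_2$. Suppose that $y_2\equiv\hbar^Nc\bmod\hbar^{N+1}$. Then $\tau_2\equiv\hbar^Nc$ and $\tau_3\equiv0$ modulo $\hbar^{N+1}$. The component of $\FF(\tau_y)=0$ in $\bigwedge^3\fa^*$ therefore says that $c$ is a $2$-cocycle of $\fa$ with values in $\OO^Z$. The group $H^2(\fa,\OO^Z)$ is a summand of $H^2(\fa,\OO)=0$, so $c$ is the coboundary of some $\eta\in\fa^*\otimes\OO^Z$. As $\eta$ is killed by the Hochschild differential and by the $\iota_i$, we have $\partial\eta=c$. Lemma \ref{LemLin}(iii), applied to $-\eta$, gives a solution with $y_2\equiv0\bmod\hbar^{N+1}$. In the limit we reach a solution with $y_2=0$ and symbol $\Pi$.

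Now $\tau_n=0$ for $n\geq2$. The equation $\FF(\tau_y)=0$ says that $\tau_1:(\fa,\hbar\delta)\to\LL(D)\hb$ is a morphism of Lie bialgebras, and that
\begin{equation}\label{comps}
 dx+\tfrac12[x,x]=0\,,\quad(d+\ad x)\circ\tau_1=0\,,\quad(\iota_i+\ad f_i)\circ\tau_1=0\,,\quad\iota_ix+[f_i,x]=\hbar\zeta_i\,.
\end{equation}
By the first identity, $\star=m+x$ is a star product, and it quantizes $\Pi$. Applying $Q$ modulo each power of $\hbar$, we get a morphism of bialgebras
\[
 \beta=Q(\tau_1):U_\hbar(\fa)\longrightarrow Q(\LL(D))\hb=B\hb\,.
\]
By the second identity in \eqref{comps} and Lemma \ref{LemPrim}, its image is killed by $d+[x,-]$. Lemma \ref{LemDict} then gives a module algebra structure, which is $Z$-invariant and reduces to $\rho$. This proves (i).

For (ii), put $\tilde\ell_i=\ell_i+f_i$. The image of $\beta$ is also killed by $\iota_i+[f_i,-]$. Applying $p$ to this statement, and using the last identity in \eqref{comps}, we find
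\begin{equation}\label{ell}
 h\act\tilde\ell_i=\varepsilon(h)\tilde\ell_i\,,\qquad\tilde\ell_i\star a-a\star\tilde\ell_i=\hbar\zeta_i(a)\,.
\end{equation}
It remains to exponentiate. Differential operators act on the symbols $\nu_i^s\,e(s)$ with $e(s)\in\OO[s]\hb$. The equation
\[
 \frac{dE}{ds}=\tilde\ell_i\star E\,,\qquad E(0)=1\,,
\]
has a unique solution of the form $E=\nu_i^se(s)$. Indeed, the term $\ell_iE$ cancels on the two sides, and what is left can be integrated order by order in $\hbar$, starting with $e\equiv1$. By \eqref{ell}, both $h\act E$ and $\varepsilon(h)E$ solve this differential equation, with the same initial value. So do $E\star a$ and $e^{s\hbar\zeta_i}(a)\star E$. Hence $k_i=E(1)$ has the required properties. \qed

\subsection{Quantization of the bracket}\label{ssBr}
We prove Theorem \ref{ThmBr}. Define $\br{-,-}_\Pi$ by \eqref{Pi}. The Yang--Baxter equation for $\tilde r$ reads
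\[
 [r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=\tfrac14[t_{12},t_{23}]\,,
\]
so the Jacobiator of $m\circ r$ is the opposite of \eqref{qP}. The mixed terms vanish because $\br{-,-}$ is invariant. Hence $\br{-,-}_\Pi$ is a Poisson bracket, and \eqref{PA} holds for $\fa=\fs$ with $\delta\xi=[\xi\otimes1+1\otimes\xi,r]$.

The module $\OO$ is a sum of finite-dimensional $\fs$-modules, so $H^2(\fs,\OO)=0$ by Whitehead's lemma. Apply Theorem \ref{ThmAct}, taking for $Z$ the connected centre of $G$. By Theorem \ref{ThmEK}(iii), we get a $Z$-invariant star product which is a module algebra over $(U(\fs)\hb,J^{-1}\Delta J)$. The action is given by a morphism of Lie algebras $\fs\to(D^1)^Z\hb$ which deforms $\rho$. As $(D^1)^Z$ is also a sum of finite-dimensional modules, $H^1(\fs,(D^1)^Z)=0$. So this morphism is conjugate to $\rho$ by an element of $1+\hbar(D^1)^Z\hb$.

After this conjugation, $\OO_\hbar=(\OO\hb,\star)$ is an $H$-module algebra for the undeformed action of $\g$. By \S\ref{ssQM}, the product $\ast=\star\circ J^{-1}$ satisfies \eqref{quant}. \qed

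\subsection{Quantization of the moment map}
We prove Theorem \ref{ThmMom}.

\subsubsection{Characters}
For a character $\chi$ of $G$, put $\zeta_\chi=(d\chi\otimes\id)(t)\in\fz$. The function $\mu_\chi$ is invariant, and \eqref{mom} gives $\br{\mu_\chi,a}_\Pi=\mu_\chi\zeta_\chi(a)$. In \S\ref{ssBr}, take for the $\nu_i$ the functions $\mu_{\chi_i}$, where $(\chi_i)$ is a basis of the character group. We obtain invariant elements $k_i\in\OO_\hbar$. They commute with each other, because they are $Z$-invariant. For $\chi=\prod\chi_i^{n_i}$, set $K_\chi=\prod k_i^{n_i}$. As $\varphi^\pm_\chi=e^{\pm\hbar\zeta_\chi/2}$, the relations \eqref{M1} and \eqref{M2} hold for characters. These elements stay fixed from now on.

\subsubsection{The induction}
Modulo $\hbar$, natural equivariant families $(K_V)$ are the $G$-equivariant linear maps $\OO(G)\to\OO$. Any such map lifts to a family over $\kk\hb$, by means of $J$. We construct families $K\equiv\mu$, with the above values on characters, such that
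\begin{equation}\label{In}
 \eqref{M1}\text{ holds modulo }\hbar^{n+1}\,,\qquad\eqref{M2}\text{ holds modulo }\hbar^n\,.\tag{$I_n$}
\end{equation}
For $n=1$, any lift of $\mu$ will do. We pass from $n$ to $n+1$ by changing $K$ in order $\hbar^n$, so that the process converges.

We need some rules of computation. We denote by $\varphi_2^\pm$ the map $\varphi_W^\pm$ applied to the entries of a matrix, and similarly for $\varphi_1^\pm$. The identities $(\id\otimes\Delta)\RR^\pm=\RR^\pm_{12}\RR^\pm_{13}$ and $(\Delta\otimes\id)\RR^\pm=\RR^\pm_{23}\RR^\pm_{13}$ in $H$ give, for equivariant $K$,
\begin{equation}\label{rules}
 \varphi^\pm_{V\otimes W}=\varphi_2^\pm\varphi_1^\pm\,,\qquad\varphi_2^+(K_1)=\RR_{12}^{-1}K_1\RR_{12}\,,\qquad\varphi_1^-(K_2)=\RR_{12}K_2\RR_{12}^{-1}\,.
\end{equation}
In particular, the right-hand side of \eqref{M2} is $\varphi_2^+(K_1)K_2$.

\smallskip
\noindent\emph{The product relation.} Write $K_{V\otimes W}-\varphi_2^+(K_1)K_2\equiv\hbar^nc_{V,W}\bmod\hbar^{n+1}$. This defines an equivariant map $c:\OO(G)\otimes\OO(G)\to\OO$. By the first rule in \eqref{rules}, the operation $(K_1,K_2)\mapsto\varphi_2^+(K_1)K_2$ is associative. Hence $c$ is a Hochschild cocycle, where $\OO$ is an $\OO(G)$-module through $\mu$.

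This cocycle is symmetric. Indeed, naturality shows that $\RR_{12}K_{V\otimes W}\RR_{12}^{-1}$ is $K_{W\otimes V}$ with its two factors exchanged, while \eqref{rules} and \eqref{In} give
\[
 \RR_{12}\,\varphi_2^+(K_1)K_2\,\RR_{12}^{-1}=K_1\varphi_1^-(K_2)\equiv\varphi_1^+(K_2)K_1\mod\hbar^{n+1}.
\]
Since $G$ is smooth, $c$ is the coboundary of a linear map $b:\OO(G)\to\OO$. Since $G$ is reductive, $b$ can be chosen equivariant. On the subalgebra spanned by the characters, $c$ vanishes, so $b$ is a derivation there. Subtracting a derivation from $\fz\otimes\OO^G$, we can assume that $b$ vanishes on characters. Adding $\hbar^nb$ to $K$ makes \eqref{M2} true modulo $\hbar^{n+1}$. It does not affect \eqref{M1} modulo $\hbar^{n+1}$, as $\OO_\hbar$ is commutative modulo $\hbar$.

\smallskip
\noindent\emph{The commutation relation.} Put $\psi_V(a)=K_V^{-1}\varphi_V^+(a)K_V$, and write
\begin{equation}\label{defo}
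 \psi_V-\varphi_V^-=O_V\equiv\hbar^{n+1}o_V\mod\hbar^{n+2}.
\end{equation}
The maps $\psi_V$ and $\varphi^-_V$ are homomorphisms which reduce to $a\mapsto1\otimes a$, so $o_V\in\End V\otimes\Der\OO$. As \eqref{M2} now holds modulo $\hbar^{n+1}$, we have $\psi_{V\otimes W}\equiv\psi_2\psi_1\bmod\hbar^{n+2}$. Therefore $o_{V\otimes W}=o_V\otimes1+1\otimes o_W$. By Tannaka duality, the $o_V$ come from an element $o\in(\g\otimes\Der\OO)^G$. It vanishes on characters, so it lies in $\fs\otimes\Der\OO$.

Write $r+\frac12t=\sum r'\otimes r''$. For a $G$-module $E$ and $\xi\in E\otimes\OO$, define $\nabla\xi\in E\otimes\Der\OO$ by
\[
 \nabla\xi(a)=\br{\xi,a}_\Pi+\sum(r'\cdot\xi)\,r''(a)\,,
\]
where $r'$ acts on $E$. This operator commutes with morphisms of $G$-modules. For $E=\End V$ we have
\begin{equation}\label{nabla}
 [\xi,\varphi_V^-(a)]\equiv\hbar\,\nabla\xi(a)\mod\hbar^2.
\end{equation}
The following identity is proved in Appendix \ref{AppB}.

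\begin{lem}\label{LemWh}
There is $\gamma\in(\fs\otimes\g\otimes\OO)^G$ such that $[t_{12},o_1]=\nabla\gamma$ in $\fs\otimes\g\otimes\Der\OO$.
\end{lem}

Apply the Lie bracket $\fs\otimes\g\to\fs$ to this identity. The left-hand side becomes $-Co$, where $C$ is the Casimir operator of the adjoint representation. It is invertible on $\fs$. Hence $o=\nabla\xi$ for some $\xi\in(\fs\otimes\OO)^G$.

Replace $K$ by $K(1+\hbar^n\xi)$, where $\xi$ is lifted to an equivariant family vanishing on characters. By \eqref{nabla}, this changes $o$ into $o-\nabla\xi=0$. Relation \eqref{M2} is preserved modulo $\hbar^{n+1}$, because $\xi_{V\otimes W}\equiv\xi_1+\xi_2\bmod\hbar$. We have obtained $(I_{n+1})$. \qed

\section{Applications}\label{Appli}

\subsection{Representation spaces}
Let $A$ be a finitely generated algebra over $\bigoplus_s\kk e_s$, where the $e_s$ are finitely many orthogonal idempotents, and let $\alpha$ be a dimension vector. A double quasi-Poisson bracket on $A$ induces a quasi-Poisson bracket on $\Rep(A,\alpha)$, for the group $\Gl_\alpha=\prod_s\Gl_{\alpha_s}$ and the trace form \cite{VdB}, \cite[\S5.2]{F}. If $\Phi$ is a multiplicative moment map, then the matrix $\mathcal X(\Phi)$ representing it satisfies \eqref{mom}.

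\begin{cor}\label{CorRep}
Let $A$ be a double quasi-Poisson algebra such that $\Rep(A,\alpha)$ is smooth; this holds for all $\alpha$ if $A$ is formally smooth. Then the induced bracket on $\Rep(A,\alpha)$ has a quantization. If $A$ is quasi-Hamiltonian, there is a quantization with a quantum moment map lifting $\mathcal X(\Phi)$.
\end{cor}

The corollary applies to every double quasi-Poisson bracket on a localised free algebra or path algebra. This includes the brackets classified in \cite[\S4]{F}, and all those obtained from them by fusion. No decomposition of $A$ into elementary pieces is needed.

\subsection{Quasi-Hamiltonian reduction}
Let $\OO_\hbar$ and $K$ be as in Theorem \ref{ThmMom}. For $q$ in the centre of $G$, let $I_q\subset\OO_\hbar$ be the closed left ideal generated by the entries of the matrices $K_V-q_V$.

\begin{cor}
If $\mu$ is flat at the points of $\mu^{-1}(q)$, then $(\OO_\hbar/I_q)^G$ is a flat deformation quantization of the Poisson scheme $\mu^{-1}(q)/\!/G$, which may be singular.
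\end{cor}
\begin{proof}
The ideal $I_q$ is $G$-stable. By \eqref{M1}, invariant elements commute with the entries of $K$. Hence $I_q^G$ is a two-sided ideal of $\OO_\hbar^G$, and $(\OO_\hbar/I_q)^G=\OO_\hbar^G/I_q^G$ is an algebra. Its commutator induces the reduced Poisson bracket.

It remains to prove flatness. The reflection equation algebra $\OO_\hbar(G)$ is a flat deformation of $\OO(G)$, and $K_V\mapsto q_V$ is a character of it. Resolve this character by finitely generated free $\OO_\hbar(G)$-modules, and tensor with $\OO_\hbar$. We get a complex of topologically free $\kk\hb$-modules with $H_0=\OO_\hbar/I_q$. Modulo $\hbar$, it computes $\operatorname{Tor}^{\OO(G)}_\bullet(\OO,\kk_q)$, which is concentrated in degree $0$. So $\OO_\hbar/I_q$ is topologically free, with reduction $\OO(\mu^{-1}(q))$. We conclude by taking invariants, which is an exact operation.
\end{proof}

\subsection{Compact groups}
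The proof of Theorem \ref{ThmAct}(i) uses only two properties of $\OO$: the module $\Der\OO$ is finitely generated and projective, and $H(D)=T$. Both hold for the algebra of complex-valued smooth functions on a manifold $M$. If a compact connected semisimple group acts on $M$, the groups $H^1(\g,D^1)$ and $H^2(\g,\OO)$ vanish, by averaging and Whitehead's lemmas. The argument of \S\ref{ssBr} then applies over $\mathbb C$, and we obtain the following result.

\begin{cor}\label{CorSmooth}
Let $G$ be a compact connected semisimple Lie group. Every quasi-Poisson $G$-manifold $M$ has a quantization \eqref{quant} on $C^\infty(M,\mathbb C)\hb$. For any Poisson--Lie structure on $G$, every Poisson $G$-manifold has a star product which is a $U_\hbar(\g_{\mathbb C})$-module algebra.
\end{cor}

\begin{rem}
Smoothness cannot be dropped, even for $G=1$, by Mathieu's examples \cite{M}. Also, Corollary \ref{CorRep} treats each dimension vector separately. We do not construct a single structure on $A$ inducing all these quantizations, as is done in \cite{Sa} for double Poisson brackets on free algebras.
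\end{rem}

\appendix

\section{Proof of Proposition \ref{PrZig}}\label{AppA}

We write $a,b,c$ for functions and $v$ for a vector field. In $D[1]$ they have degrees $-1$ and $0$. So a word of $L_1$ with $n$ letters, $j\leq1$ of which are vector fields, has degree $j-n$. Recall that $D[1]$ vanishes in degrees less than $-1$. By \S\ref{ssGer}, it suffices to compare the brackets and the differentials of $\LL(T)$ and $\LL(D)$ on $L_1$ after applying $p$.

\subsection{The bracket}
For words $w,w'\in L_1$, the element $p[w,w']$ vanishes for degree reasons unless one of the words is a single vector field $v$. By Lemma \ref{LemPrim}, $\ad v$ is the restriction to $\LL(D)$ of the commutator with $v$ in $B$. As $v$ has one argument, $v\{Q_1,\dots,Q_r\}=0$ for $r\geq2$. Hence
\begin{equation}\label{adv}
 p[v,w']=[v,pw']\qquad(w'\in\LL(D)),
\end{equation}
which is the formula that holds in $\LL(T)$.

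\subsection{The differential}
Let $m_n$ be the restriction of $p\circ d$ to the words of length $n$ in $\LL(D)$. On $L_1$ it vanishes unless $n\leq j+2$, and $m_1(a)=m_1(v)=0$.

Let $w$ be the word with two letters $P,Q\in D$. Theorem \ref{ThmEK}(i) gives $\Delta w=w\otimes1+1\otimes w+\frac12\delta w$, and $pw=0$. So $w=\frac12([P|Q]\mp[Q|P])$ in $B$, and $m_2$ is the symmetrised cup product. In particular $m_2$ induces the product of $T$ on $H(D)$, and it coincides with this product on the pairs $(a,b)$ and $(a,v)$.

It remains to show that $m_3(a,b,v)=0$. Let $w$ be the corresponding word. The component of length $2$ of $w\in B$ is $(p\otimes p)\Delta w$. By Theorem \ref{ThmEK}(i), it is a universal linear combination of $v(a)\otimes b$, $v(b)\otimes a$ and their flips. Therefore
\[
 m_3(a,b,v)=c_1\,b\,v(a)+c_2\,a\,v(b)\,,
\]
for constants $c_1,c_2$ which do not depend on $\OO$. The identity $pd^2=0$ on the word $(a,b,c,v)$ reads
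\[
 a\,m_3(b,c,v)\pm m_3(ab,c,v)\pm m_3(a,bc,v)\pm m_3(a,b,cv)=0\,.
\]
Take for $a,b,c$ the generators of a polynomial ring. The coefficient of $bc\,v(a)$ is a sum of three terms $\pm c_1$, and that of $ab\,v(c)$ is a sum of three terms $\pm c_2$. Hence $c_1=c_2=0$.

\subsection{The quasi-isomorphisms}
By adjunction, the two inclusions of $L_1$ give morphisms of dg Gerstenhaber algebras $T\leftarrow\SSS L_1\to\SSS\LL(D)$. Applying $\LL$ gives the first two arrows of \eqref{zig}. The third is the unit of the adjunction, which is a quasi-isomorphism on primitive parts by \S\ref{ssGer}.

We show that $\SSS L_1\to T$ is a quasi-isomorphism. As a dg commutative algebra, $\SSS L_1$ is graded by the number of vector fields, which we call the weight. Let $\tilde\OO$ and $\tilde M$ be its parts of weights $0$ and $1$. They coincide with those of $\SSS\LL(T)$, so they are resolutions of $\OO$ and of $M=\Der\OO[-1]$.

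Write $\tilde\OO_+=\kk\oplus\tilde\OO$ and $\OO_+=\kk\oplus\OO\cong\kk\times\OO$. The module $\tilde M$ is semi-free over $\tilde\OO_+$, as one sees by filtering by the length of the word containing the vector field. The part of weight $k\geq1$ of $\SSS L_1$ is $S^k_{\tilde\OO_+}(\tilde M)$. It is therefore quasi-isomorphic to $S^k_{\OO_+}(\OO_+\otimes_{\tilde\OO_+}\tilde M)$. Now $\OO_+\otimes_{\tilde\OO_+}\tilde M$ is a free resolution of $M$, and $M$ is projective over $\OO_+$. So these two complexes are homotopy equivalent. In characteristic $0$, symmetric powers preserve homotopy equivalences. The cohomology in weight $k$ is thus $S^k_\OO(M)=T^k$, as claimed.

Finally, $\SSS L_1\to\SSS\LL(D)$ induces a morphism of algebras $T\to H(D)$ which is the identity on $\OO$ and on $\Der\OO$. This is the Hochschild--Kostant--Rosenberg isomorphism. \qed

\section{Proof of Lemma \ref{LemWh}}\label{AppB}

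Fix representations $V,W$, labelled $1,2$. Let $U:\OO_\hbar\to\End V\otimes\OO_\hbar$ define a morphism of $H$-modules $\OO_\hbar\otimes V\to V\otimes\OO_\hbar$. This is the case for $\varphi_V^\pm$, $\psi_V$ and $O_V$. The coproduct formula which gave \eqref{rules} also gives
\begin{equation}\label{rules2}
 \varphi_2^+U_1=\RR_{12}^{-1}\,(U_1\varphi_2^+)\,\RR_{12}\,,\qquad\varphi_2^-U_1=\RR_{21}\,(U_1\varphi_2^-)\,\RR_{21}^{-1}\,,
\end{equation}
and the same identities with $1$ and $2$ exchanged.

We first compare $\psi_2\psi_1$ and $\psi_1\psi_2$. Use the first rule in \eqref{rules2}, then $\varphi_2^+(a)=K_2\psi_2(a)K_2^{-1}$ and the fact that $\psi_1$ is a homomorphism. We get the exact identity
\[
 \psi_2\psi_1(a)=K_2^{-1}\RR_{12}^{-1}\,\psi_1\big(\varphi_2^+(a)\big)\,\RR_{12}K_2=Y\,\psi_1\psi_2(a)\,Y^{-1}\,,\qquad Y=K_2^{-1}\RR_{12}^{-1}\psi_1(K_2)\,.
\]
By \eqref{rules} and \eqref{defo}, $\psi_1(K_2)=\RR_{12}K_2\RR_{12}^{-1}+O_1(K_2)$. Hence
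\[
 Y=\RR_{12}^{-1}(1+\hbar^{n+1}\tilde\gamma)\,,\qquad\tilde\gamma\equiv\gamma:=\mu_2^{-1}o_1(\mu_2)\mod\hbar\,.
\]
The logarithmic derivative of $\mu$ along a vector field takes values in $\g$. So $\gamma$ comes from an element of $(\fs\otimes\g\otimes\OO)^G$ which does not depend on $V$ and $W$. We have shown that
\begin{equation}\label{exact}
 \RR_{12}\,\psi_2\psi_1(a)\,\RR_{12}^{-1}=(1+\hbar^{n+1}\tilde\gamma)\,\psi_1\psi_2(a)\,(1+\hbar^{n+1}\tilde\gamma)^{-1}.
\end{equation}

Write $\varphi=\varphi^-$, and expand \eqref{exact} modulo $\hbar^{n+3}$ using $\psi=\varphi+O$. Since $2n+2\geq n+3$, the terms which are quadratic in $O$ and $\hbar^{n+1}\tilde\gamma$ can be dropped. By the second rule in \eqref{rules2} and its mirror image,
\[
 \RR_{12}(\varphi_2\varphi_1+O_2\varphi_1)\RR_{12}^{-1}=\varphi_1\varphi_2+\varphi_1O_2\,,\qquad\RR_{12}(\varphi_2O_1)\RR_{12}^{-1}=\mathcal M\,(O_1\varphi_2)\,\mathcal M^{-1},
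\]
where $\mathcal M=\RR_{12}\RR_{21}=1+\hbar t_{12}+\dots$. The terms $\varphi_1\varphi_2$ and $\varphi_1O_2$ also occur on the right-hand side of \eqref{exact}. After cancelling them, we are left with
\[
 \mathcal M\,O_1\varphi_2(a)\,\mathcal M^{-1}-O_1\varphi_2(a)\equiv\hbar^{n+1}\big[\tilde\gamma,\varphi_1\varphi_2(a)\big]\mod\hbar^{n+3}.
\]
The left-hand side is congruent to $\hbar^{n+2}[t_{12},o_1(a)]$. By \eqref{nabla}, applied to $W\otimes V$, the right-hand side is congruent to $\hbar^{n+2}\nabla\gamma(a)$. Taking $V$ and $W$ faithful proves the lemma. \qed

\begin{thebibliography}{AKM}

\bibitem[AGS]{AGS} Alekseev, A., Grosse, H., Schomerus, V.: {\it Combinatorial quantization of the Hamiltonian Chern--Simons theory I}. Comm. Math. Phys. 172 (1995).

\bibitem[AKM]{AKM} Alekseev, A., Kosmann-Schwarzbach, Y., Meinrenken, E.: {\it Quasi-Poisson manifolds}. Canad. J. Math. 54 (2002).

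\bibitem[BBJ]{BBJ} Ben-Zvi, D., Brochier, A., Jordan, D.: {\it Quantum character varieties and braided module categories}. Selecta Math. 24 (2018).

\bibitem[Do]{Do} Dolgushev, V.: {\it Covariant and equivariant formality theorems}. Adv. Math. 191 (2005).

\bibitem[DTT]{DTT} Dolgushev, V., Tamarkin, D., Tsygan, B.: {\it The homotopy Gerstenhaber algebra of Hochschild cochains of a regular algebra is formal}. J. Noncommut. Geom. 1 (2007).

\bibitem[DGS]{DGS} Donin, J., Gurevich, D., Shnider, S.: {\it Double quantization on some orbits in the coadjoint representations of simple Lie groups}. Comm. Math. Phys. 204 (1999).

\bibitem[Dr]{Dr} Drinfeld, V.: {\it On some unsolved problems in quantum group theory}. In: Quantum groups, Lecture Notes in Math. 1510, Springer (1992).

\bibitem[EE1]{EE1} Enriquez, B., Etingof, P.: {\it Quantization of Alekseev--Meinrenken dynamical $r$-matrices}. In: Lie groups and symmetric spaces, Amer. Math. Soc. Transl. Ser. 2, 210 (2003).

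\bibitem[EE2]{EE2} Enriquez, B., Etingof, P.: {\it On the invertibility of quantization functors}. J. Algebra 289 (2005).

\bibitem[EG]{EG} Enriquez, B., Geer, N.: {\it Compatibility of quantization functors of Lie bialgebras with duality and doubling operations}. Selecta Math. 15 (2009).

\bibitem[EK1]{EK1} Etingof, P., Kazhdan, D.: {\it Quantization of Lie bialgebras, I}. Selecta Math. 2 (1996).

\bibitem[EK2]{EK2} Etingof, P., Kazhdan, D.: {\it Quantization of Lie bialgebras, II}. Selecta Math. 4 (1998).

\bibitem[F]{F} Fairon, M.: {\it Double quasi-Poisson brackets: fusion and new examples}. Algebr. Represent. Theory 24 (2021).

\bibitem[GJ]{GJ} Getzler, E., Jones, J.D.S.: {\it Operads, homotopy algebra and iterated integrals for double loop spaces}. arXiv:hep-th/9403055.

\bibitem[Ha]{Ha} Halbout, G.: {\it Quantization of $r$-$Z$-quasi-Poisson manifolds and related modified classical dynamical $r$-matrices}. Preprint (2008).

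\bibitem[Hi]{Hi} Hinich, V.: {\it Tamarkin's proof of Kontsevich formality theorem}. Forum Math. 15 (2003).

\bibitem[J]{J} Jordan, D.: {\it Quantized multiplicative quiver varieties}. Adv. Math. 250 (2014).

\bibitem[K]{K} Kontsevich, M.: {\it Deformation quantization of Poisson manifolds}. Lett. Math. Phys. 66 (2003).

\bibitem[LB\v S]{LBS} Li-Bland, D., \v Severa, P.: {\it On deformation quantization of Poisson--Lie groups and moduli spaces of flat connections}. Int. Math. Res. Not. IMRN (2015).

\bibitem[M]{M} Mathieu, O.: {\it Homologies associated with Poisson structures}. In: Deformation theory and symplectic geometry, Math. Phys. Stud. 20, Kluwer (1997).

\bibitem[P]{P} Pridham, J.P.: {\it Quantisation of derived Poisson structures}. arXiv:1708.00496.

\bibitem[Sa]{Sa} Safonkin, N.: {\it What is a double star-product?} Preprint (2025).

\bibitem[S1]{S1} Safronov, P.: {\it Poisson--Lie structures as shifted Poisson structures}. Adv. Math. 381 (2021).

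\bibitem[S2]{S2} Safronov, P.: {\it A categorical approach to quantum moment maps}. Theory Appl. Categ. 37 (2021).

\bibitem[T]{T} Tamarkin, D.: {\it Another proof of M. Kontsevich formality theorem}. arXiv:math/9803025.

\bibitem[VdB]{VdB} Van den Bergh, M.: {\it Double Poisson algebras}. Trans. Amer. Math. Soc. 360 (2008).

\end{thebibliography}
\end{document}
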